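\documentclass[10pt,letterpaper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{\indent Theorem}
\newtheorem{cor}{\indent Corollary}
\newtheorem{lem}{\indent Lemma}
\newtheorem{prop}{\indent Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\indent Remark}
\theoremstyle{definition}
\newtheorem{defn}{\indent Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ho}{\mathbb{H}^1}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\SU}{\mathcal{S}_1}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DP}{\mathcal{D}^{\times}}
\newcommand{\DPP}{\mathcal{D}^{\times\times}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HB}{\overline{\mathcal{H}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
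\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\Var}{\operatorname{Var}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\LARGE\bf The Filtered Bipolar Theorem for arbitrary sets of nonnegative processes\par}
\vskip 1.5em
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine the process bipolar of an arbitrary nonempty set of nonnegative adapted c\`adl\`ag processes. \v Zitkovi\'c's Filtered Bipolar Theorem does this for sets of supermartingales with a strictly positive element, in terms of Fatou limits. We remove both hypotheses and strengthen the conclusion. For supermartingales, each element of the bipolar is the product of a nonincreasing process and a limit of fork-convex combinations in the \'Emery topology. The limit is local on the stochastic interval where the set is alive, and we say exactly when the approximation can be made global. For a general set, a factorization of the same kind holds up to an explicit stopping time, after which only a support condition remains. We apply the results to wealth processes in large markets and to the dual domain of utility maximization.
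\end{abstract}

\section{INTRODUCTION}

A bipolar theorem converts a description of a set by inequalities into a recipe for building its elements. In a locally convex space the recipe is to form the closed absolutely convex hull. Brannath and Schachermayer \cite{BS99} found the recipe for nonnegative random variables: the bipolar of any nonempty subset of $L^0_+$ is its closed, convex and solid hull. Their theorem is a standard tool in the duality theory of utility maximization \cite{KS99}.

\v Zitkovi\'c \cite{Z02} carried this result over to processes. The polar $\DP$ of a set $\DD$ of nonnegative processes consists of the processes that turn every member of $\DD$, by multiplication, into a supermartingale with initial value at most $1$. His Filtered Bipolar Theorem identifies $\DPP$ with the closed, fork-convex and solid hull of $\DD$. It has been used in \cite{KZ03} and \cite{Ka13b}. Unlike its model, it carries two hypotheses: $\DD$ must consist of supermartingales, and one of them must be strictly positive. Moreover, the closure refers to Fatou convergence, which gives no control of stochastic integrals or quadratic variations.

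In this paper we compute $\DPP$ with no hypothesis on $\DD$. For a set of supermartingales we prove (Theorem \ref{main}) that
\[
\DPP=\{XB\,:\,X\in\HB,\ B\text{ nonincreasing},\ 0\le B\le1\}.
\]
Here $\HB$ is the closure of the fork-convex hull of $\DD$ in the \'Emery topology, taken locally on the stochastic interval on which $\DD$ is alive. The localization disappears if $\DD$ has a strictly positive element, and it cannot be avoided in general. For an arbitrary $\DD$ the hull formula of \cite{Z02} is false, and Theorem \ref{general} gives the formula that replaces it.

Several earlier results are close to ours. F\"ollmer and Kramkov \cite{FK97}, following \cite{EQ95} and \cite{Kr96}, prove additive and multiplicative optional decompositions. They work with predictably convex families of semimartingales that contain $0$, satisfy a closedness assumption in the \'Emery topology, and admit an upper variation process under an equivalent measure. Kardaras \cite{Ka13b} considers fork-convex sets that contain a strictly positive semimartingale and admit no arbitrage of the first kind. He shows that the num\'eraire portfolios and the utility maximizers lie in the \'Emery closure. In \cite{Ka19} he obtains an optional decomposition for arbitrary collections of continuous semimartingales. All these works have a strictly positive element at their disposal. When there is one, we expect that our factorization can also be reached by combining \cite{FK97} with \cite{Ka13b}, and we do not claim that this special case is beyond existing methods. For sets with no strictly positive element, B\'alint \cite{Ba20} and Harms, Liu and Neufeld \cite{HLN20} extend \cite{Ka13a} by studying when the polar contains a strictly positive process. Our subject is the bipolar of such sets, and we also allow arbitrage and processes that leave zero after reaching it.

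The proofs of Theorems \ref{main} and \ref{general} use neither the Filtered Bipolar Theorem nor an optional decomposition theorem. We pass to stochastic logarithms and separate them by the Hahn--Banach Theorem in the space $\Ho$ of semimartingales. Three ingredients are borrowed. The deflator built from an upper envelope of drifts is that of \cite{FK97}. The use of $\Ho$--BMO duality in hedging problems goes back to \cite{Ja92} and \cite{AS94}. Our compactness lemma adapts two devices of \cite{DS94}, the maximization of a concave functional and the Hahn decomposition of drifts.

There are three further sections. Section 2 gives the definitions and states the theorems, Section 3 proves them, and Section 4 applies them to financial markets.

\section{PRELIMINARIES AND THE MAIN RESULTS}

We work on a filtered probability space $(\Omega,\FF,(\FF_t)_{t\in[0,T]},\PP)$ that satisfies the usual conditions, with $0<T<\infty$ and $\FF_0$ trivial. Processes and random sets are identified up to evanescence. Stopping times take values in $[0,T]\cup\{\infty\}$, with $\inf\emptyset=\infty$, and stochastic intervals are subsets of $\Omega\times[0,T]$. We put $Y_{0-}=Y_0$, and a ratio with zero denominator is read as $0$. As in \cite{Z02}:
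\begin{enumerate}
\item $\PO$ is the set of nonnegative adapted c\`adl\`ag processes.
\item $\SU$ is the set of supermartingales $Y\in\PO$ with $Y_0\le1$.
\item $\VV$ is the set of nonincreasing $B\in\PO$ with $B_0\le1$.
\item A subset of $\SU$ is {\bf far-reaching} if it has an element $Y$ with $Y_T>0$ a.s.
\end{enumerate}
For $Y\in\SU$ let $z(Y)=\inf\{t:Y_t=0\}$. We often use the minimum principle: $\{Y>0\}=[0,z(Y))$, and $\inf_{u\le t}Y_u>0$ on $\{Y_t>0\}$.

\begin{defn}
The {\bf polar} of $\DD\subseteq\PO$ is
\[
\DP=\{W\in\PO\,:\,WY\in\SU\text{ for all }Y\in\DD\}.
\]
The set $\DD$ is {\bf solid} if $YB\in\DD$ whenever $Y\in\DD$ and $B\in\VV$. It is {\bf fork-convex} if, for all $Y^1,Y^2,Y^3\in\DD$, $s\in[0,T]$ and $\FF_s$-measurable $h$ with $0\le h\le1$, it contains the {\bf fork}
\begin{equation}\label{fork}
Y_t=Y^1_t\one_{\{t<s\}}+Y^1_s\Big(h\frac{Y^2_t}{Y^2_s}+(1-h)\frac{Y^3_t}{Y^3_s}\Big)\one_{\{t\ge s\}}.
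\end{equation}
It is {\bf closed} if it contains every $Y\in\PO$ that is a Fatou limit of a sequence $(Y^n)$ in $\DD$. This means that, a.s., $Y^n_T\to Y_T$ and
\[
Y_t=\liminf_{s\downarrow t}\liminf_nY^n_s=\limsup_{s\downarrow t}\limsup_nY^n_s,\qquad t<T,
\]
where $s$ runs through some countable dense set.
\end{defn}

We need only two facts about Fatou convergence. The set $\SU$ is closed, by Fatou's Lemma. Also, if almost surely $Y^n_t\to Y_t$ for all $t$, and $Y\in\PO$, then $Y$ is the Fatou limit of $(Y^n)$. The result we start from is the following.

\begin{thm}[\v Zitkovi\'c \cite{Z02}]\label{old}
If $\DD\subseteq\SU$ is far-reaching, then $\DPP$ is the smallest closed, fork-convex and solid subset of $\SU$ containing $\DD$.
\end{thm}

Recall that semimartingales $Q^n$ converge to $Q$ in the {\bf \'Emery topology} if $Q^n_0\to Q_0$ and $H^n\cdot(Q^n-Q)\to0$ uniformly in probability for every sequence of predictable processes with $|H^n|\le1$. A set that is not far-reaching calls for a local version of this notion.

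\begin{defn}\label{life}
Let $\DD\subseteq\SU$ have a nonzero element. Its {\bf lifetime} is $\zeta=\esssup_{Y\in\DD}z(Y)$. Let $\Gamma$ be the union of $[0,\zeta)$ and the part of the graph of $\zeta$ that lies over the essential union of the events $\{\zeta\le T,\ Y_{\zeta-}>0\}$, $Y\in\DD$.

For $X^n,X\in\SU$ vanishing on $[\zeta,T]$, we say that $X^n\to X$ {\bf on} $\Gamma$ if $(X^n)^\tau\to X^\tau$ in the \'Emery topology for every stopping time $\tau\le T$ with $[0,\tau]\subseteq\Gamma$. We write $\HH$ for the smallest fork-convex set containing $\DD$, and $\HB$ for the set of limits on $\Gamma$ of sequences in $\HH$.
\end{defn}

If $\DD$ is far-reaching, then $\Gamma=\Omega\times[0,T]$ and $\HB$ is the ordinary \'Emery closure of $\HH$. Here is our first main result.

\begin{thm}\label{main}
Let $\DD$ be any subset of $\SU$ with a nonzero element.
\begin{description}
\item{(a)} $\DPP=\{XB\,:\,X\in\HB,\ B\in\VV\}$.
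\item{(b)} For each $Z\in\DPP$ there are $X^n\in\HH$ and $B\in\VV$ such that, a.s., $X^n_tB_t\to Z_t$ for all $t\in[0,T]$. The bipolar $\DPP$ is the smallest closed, fork-convex and solid set containing $\DD$.
\item{(c)} The set $\{XB:X\in\HH,\ B\in\VV\}$ has the same closure for the \'Emery topology and for uniform convergence in probability, namely
\[
\{Z\in\DPP\,:\,Z_-=0\text{ outside }\Gamma\}.
\]
If $\DD$ is far-reaching, this is all of $\DPP$.
\end{description}
\end{thm}

\begin{rem}
The closure in (c) can be smaller than $\DPP$. Take $T=1$ and $\DD=\{\one_{[0,1-1/n)}:n\ge2\}$. Then $\Gamma=[0,1)$, and $Z=\one_{[0,1)}$ belongs to $\DPP$ although $Z_{1-}=1$. So the localization in (a) is necessary.
\end{rem}

We turn to general subsets of $\PO$. The definition of the lifetime must now take account of arbitrage, and of processes that recover from zero. Let $\TT$ be the set of rational multiples of $T$ in $[0,T]$.

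\begin{defn}\label{life2}
Let $\DD\subseteq\PO$ be nonempty, and let $\GG$ be the smallest convex and fork-convex subset of $\PO$ containing $\DD$. For $t\in[0,T]$:
\begin{enumerate}
\item $\Omega^a_t$ is the essential union of the events $\{\inf_{u\le t}X_u>0\}$, $X\in\DD$.
\item $\Omega^b_t$ is the largest $A\in\FF_t$, up to null sets, such that $\{X_t\one_A:X\in\GG\}$ is bounded in probability. It exists because the class of such $A$ is stable under countable unions.
\end{enumerate}
The {\bf lifetime} of $\DD$ is $\zeta(\omega)=\inf\{t\in\TT:\omega\notin\Omega^a_t\cap\Omega^b_t\}$. We also put $\DD^\perp=\{W\in\PO:WX=0\text{ for all }X\in\DD\}$.
\end{defn}

For $\DD\subseteq\SU$ we have $\Omega^b_t=\Omega$, and the two definitions of $\zeta$ agree.

\begin{thm}\label{general}
Let $\DD$ be any nonempty subset of $\PO$. A process $Z\in\PO$ belongs to $\DPP$ if and only if
\begin{description}
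\item{(i)} $Z\in\DD^{\perp\perp}$, and
\item{(ii)} there are $X^n\in\GG$ and $B\in\VV$ such that, a.s., $X^n_tB_t\to Z_t$ for all $t\in[0,T]$ with $t<\zeta$.
\end{description}
In that case $(X^n)$ can be chosen to converge a.s., uniformly on compact subsets of $[0,\zeta)$.
\end{thm}

\begin{rem}
Condition (i) concerns supports only, and it can be made explicit. For $q\in\TT$ let $O_q$ be the essential union of the events $\{X_q>0\}$, $X\in\DD$. For $r\in\TT$ let $\nu_r=\inf\{q\in\TT:q\ge r,\ \omega\in O_q\}$. Then (i) holds if and only if $Z_r=0$ a.s.\ on $\{\nu_r>r\}$ for every $r\in\TT$. Indeed, by right-continuity, $\one_{[r,\nu_r)}\in\DD^\perp$, and each $W\in\DD^\perp$ satisfies $W_r=0$ on $\{\nu_r=r\}$. Thus Theorem \ref{general} describes $\DPP$ without reference to $\DP$.
\end{rem}

We call $X\in\PO$ {\bf absorbed at zero} if, a.s., $X_t>0$ implies $\inf_{u\le t}X_u>0$ for all $t$.

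\begin{cor}\label{viable}
For a nonempty $\DD\subseteq\PO$ the following are equivalent.
\begin{description}
\item{(a)} Every element of $\DD$ vanishes on $[\zeta,T]$.
\item{(b)} Every element of $\DD$ is absorbed at zero, and $\{X_t:X\in\GG\}$ is bounded in probability for each $t$.
\item{(c)} The only $Z\in\DPP$ with $Z_0=0$ is $Z=0$.
\end{description}
When they hold, $\DPP$ is the smallest closed, fork-convex and solid subset of $\PO$ containing $\DD$.
\end{cor}

\begin{rem}
The hull formula can fail if either half of (b) is dropped. Take $T=2$.

First let $\DD$ consist of the functions $1+n(t\wedge1)$, $n\ge1$. Then $\zeta=0$ and $\DPP=\PO$. But $\DD$ lies in the closed, fork-convex and solid set of processes that are nonincreasing on $[1,2]$.

Next let $\DD=\{X\}$, with $X_t=1-t$ for $t<1$ and $X_t=1$ for $t\ge1$. The closed, fork-convex and solid hull is $\{XB:B\in\VV\}$. But $\zeta=1$, and the elements of $\DPP$ are unrestricted on $[1,2]$.
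\end{rem}

\section{PROOFS OF THE THEOREMS}

We first list the standard facts that we use; see \cite{DM82}, \cite{Em79} and \cite{Pr05}. Stochastic integrals start from $0$. The {\em drift} of a special semimartingale is the predictable finite variation part of its canonical decomposition.

\begin{description}
\item{(S1)} The \'Emery topology is a metrizable vector topology, stronger than uniform convergence in probability. Stopping, products, $Q\mapsto e^Q$, the stochastic exponential $\Ex$ and integration of a fixed bounded predictable process are continuous. If $Q^n\to Q$, and adapted c\`agl\`ad processes $H^n$ converge to $H$ uniformly in probability, then $H^n\cdot Q^n\to H\cdot Q$. Changing $Q^n$ on events of vanishing probability does not affect convergence.

\item{(S2)} If predictable processes $H^n$ converge pointwise to $H$ and are dominated by one locally bounded process, then $H^n\cdot Q\to H\cdot Q$ in the \'Emery topology.

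\item{(S3)} If $Y^n\in\SU$ and $Y^n_0\to0$, then $Y^n\to0$ in the \'Emery topology. This follows from the Doob--Meyer decomposition and Burkholder's weak type inequality.

\item{(S4)} $\Ho$ is the Banach space of special semimartingales $Q=M+A$ null at $0$, with drift $A$ and finite norm $\|Q\|=\EE\big[[M]_T^{1/2}+\Var(A)_T\big]$. Replacing $[M]$ by $[Q]$ gives an equivalent norm. Convergence in $\Ho$ implies \'Emery convergence, and every special semimartingale null at $0$ is locally in $\Ho$. Every continuous linear functional on the martingales in $\Ho$ has the form $M\mapsto\EE[M,N]_T$ for a BMO martingale $N$ null at $0$. Such an $N$ is square integrable with bounded jumps, and $[M,N]$ has integrable variation.

\item{(S5)} Let $\sigma_m\le T$ be an increasing sequence of stopping times, and let $V^m\in\SU$ satisfy $(V^{m+1})^{\sigma_m}=V^m$. Then $V=\lim_mV^m$ exists, lies in $\SU$, and $V^{\sigma_m}=V^m$. Indeed, Doob's maximal and upcrossing inequalities hold uniformly in $m$, so the limit exists and is c\`adl\`ag, and Fatou's Lemma applies.

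\item{(S6)} If $Y\in\SU$ and $Y_->0$ on $[0,\sigma]$, then $\Lo(Y^\sigma)=(\one_{(0,\sigma]}/Y_-)\cdot Y$ is a local supermartingale with jumps at least $-1$. It is the only semimartingale $R$, null at $0$ and stopped at $\sigma$, with $Y^\sigma=Y_0\Ex(R)$. Conversely, $\Ex(R)\in\SU$ for every local supermartingale $R$ null at $0$ with $\Delta R\ge-1$.
\end{description}

\begin{lem}\label{polar}
For $W\in\PO$, the set $\{Y\in\PO:WY\in\SU\}$ is convex, fork-convex, solid and closed. Hence every polar has these four properties, and passing to the corresponding hulls does not change the polar of a set.
\end{lem}
\begin{proof}
Convexity and solidity are clear. If $Y^n$ Fatou converges to $Y$, then $WY^n$ Fatou converges to $WY$, so the set is closed. Let $Y$ be the fork (\ref{fork}) of three of its elements. Then $WY=WY^1$ before $s$, and $W_sY_s\le W_sY^1_s$. From $s$ on, $WY$ is a combination of $WY^2$ and $WY^3$ with nonnegative $\FF_s$-measurable coefficients. So $WY\in\SU$.
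\end{proof}

Until Theorem \ref{main} is proved, $\DD$ is a subset of $\SU$ with a nonzero element. Choose nonzero $Y^1,Y^2,\ldots\in\DD$, with repetitions allowed, that realize both the essential supremum and the essential union in Definition \ref{life}. Put
\[
G=\sum_{k\ge1}2^{-k}Y^k/Y^k_0,\qquad\rho_m=\inf\{t:G_t<1/m\},\qquad\tau_m=\rho_m\wedge T.
\]
By the maximal inequality and the Borel--Cantelli Lemma, the series converges uniformly a.s. Hence $G\in\SU$, $G_0=1$, and by the minimum principle
\[
\{G>0\}=[0,\zeta),\qquad\{G_->0\}=\Gamma=\bigcup_m[0,\tau_m].
\]

\begin{lem}\label{gamma}\
\begin{description}
\item{(a)} Each $X\in\HH$ vanishes on $[\zeta,T]$, and $X_-=0$ outside $\Gamma$.
\item{(b)} Convergence on $\Gamma$ need only be tested with the times $\tau_m$; in particular it is metrizable. If $X^n\to X$ on $\Gamma$, then along a subsequence, a.s., the convergence holds at every $t\in[0,T]$ and is uniform on compact subsets of $[0,\zeta)$.
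\item{(c)} If $X^n\in\HB$ and $((X^n)^{\tau_m})_n$ has an \'Emery limit for each $m$, then $(X^n)$ converges on $\Gamma$ to an element of $\HB$.
\end{description}
\end{lem}
\begin{proof}
The properties in (a) hold on $\DD$ and are preserved by forks.

If $[0,\tau]\subseteq\Gamma$, then $\PP[\tau>\tau_m]\to0$, which gives the first claim in (b). A diagonal subsequence converges a.s.\ uniformly on every $[0,\tau_m]$, and all the processes vanish outside $\Gamma$. This gives the second claim.

In (c), the limits belong to $\SU$ and are consistent, so (S5) glues them into some $V\in\SU$. It vanishes on $\Gamma\cap[\zeta,T]$. Therefore $X^n\to V\one_{[0,\zeta)}$ on $\Gamma$, and the limit is in $\HB$ by metrizability.
\end{proof}

Call $\DD$ {\em normalized} if $Y_0=1$ for all $Y\in\DD$. In that case every element of $\HB$ starts from $1$, and forks at time $0$ show that $\HH$ and $\HB$ are convex. By (S3), $G\in\HB$. The set
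\[
\HH^+=\{X\in\HB:X_->0\text{ on }\Gamma\}
\]
then contains $G$, and it contains $(1-\ep)Y+\ep G$ for $Y\in\DD$ and $0<\ep<1$. For a stopping time $\sigma\le T$ with $[0,\sigma]\subseteq\Gamma$, let
\[
\RR_\sigma=\text{the \'Emery closure of }\{\Lo(X^\sigma):X\in\HH^+\}.
\]
As in \cite{FK97}, a set of semimartingales is {\em predictably convex} if, together with $R$ and $R'$, it contains $H\cdot R+(1-H)\cdot R'$ for every predictable $H$ with $0\le H\le1$.

\begin{lem}\label{returns}
Let $\DD$ be normalized.
\begin{description}
\item{(a)} Each $R\in\RR_\sigma$ is a local supermartingale with $\Delta R\ge-1$, and $\Ex(R)$ is in the \'Emery closure of $\{X^\sigma:X\in\HH\}$.
\item{(b)} $\RR_\sigma$ is predictably convex.
\item{(c)} If $\sigma\le\sigma'$, $R\in\RR_\sigma$ and $R'\in\RR_{\sigma'}$, then $R+\one_{(\sigma,\sigma']}\cdot R'\in\RR_{\sigma'}$.
\end{description}
\end{lem}
\begin{proof}
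(a) Let $R=\lim_nR^n$ with $R^n=\Lo((X^n)^\sigma)$ and $X^n\in\HH^+$. Then $\Delta R\ge-1$ and $\Ex(R)=\lim_n(X^n)^\sigma$. The strictly positive process $\Ex(R/2)$ is the limit of the processes $\Ex(R^n/2)\in\SU$, so it is a supermartingale. By (S6), $R$ is a local supermartingale.

(b) Let $X,X'\in\HH^+$, $V\in\HB$ and $s<T$. Note that $X_sX'_s>0$ on $\{s<\zeta\}$. Hence the fork of $V,X,X'$ at $s$ with weight $h$ equals
\begin{equation}\label{linear}
V^s+\Big(\frac{hV_s}{X_s}\one_{(s,T]}\Big)\cdot X+\Big(\frac{(1-h)V_s}{X'_s}\one_{(s,T]}\Big)\cdot X'.
\end{equation}
Approximate $V,X,X'$ on $\Gamma$ by sequences in $\HH$. Outside events of vanishing probability, the forks of the approximants are again given by (\ref{linear}), and the coefficients converge in probability. By (S1), the process (\ref{linear}) belongs to $\HB$.

Now put $R=\Lo(X^\sigma)$ and $R'=\Lo((X')^\sigma)$. Let $H=\sum_ih_i\one_{(s_i,s_{i+1}]}$, where $\pi=\{0=s_0<\dots<s_k=T\}$ and each $h_i$ is $\FF_{s_i}$-measurable with values in $[0,1]$. Forking into $X$ and $X'$ successively at $s_0,\dots,s_{k-1}$, with weights $h_i$, produces some $V\in\HH^+$. It satisfies $\Lo(V^\sigma)=H^\pi\cdot R+(1-H^\pi)\cdot R'$, where
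\[
H^\pi_t=\frac{h_iX_{t-}/X_{s_i}}{h_iX_{t-}/X_{s_i}+(1-h_i)X'_{t-}/X'_{s_i}}\qquad\text{on }(s_i,s_{i+1}]\cap[0,\sigma].
\]
Keep $H$ fixed and refine $\pi$ so that its mesh tends to $0$. Since $s_i<t$, both $X_{t-}/X_{s_i}$ and $X'_{t-}/X'_{s_i}$ tend to $1$. So $H^\pi\to H$ pointwise on $(0,\sigma]$, and (S2) gives $H\cdot R+(1-H)\cdot R'\in\RR_\sigma$. By (S2) and the monotone class theorem, this extends to all predictable $H$ with values in $[0,1]$. By (S1), it extends to all $R,R'\in\RR_\sigma$.

(c) If $R=\Lo(X^\sigma)$ with $X\in\HH^+$, apply (b) to $\Lo(X^{\sigma'})$ and $R'$ with $H=\one_{[0,\sigma]}$. The general case follows by passing to the limit.
\end{proof}

The next lemma is the heart of the argument. Let $\Ho_\sigma$ be the subspace of processes in $\Ho$ that are stopped at $\sigma$, and let $\CC_\sigma$ be the cone of its nondecreasing elements. This cone contains every adapted, c\`adl\`ag, nondecreasing, integrable process that is null at $0$ and stopped at $\sigma$.

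\begin{lem}\label{sep}
Let $\DD$ be normalized and $Z\in\DPP$. Let $\sigma\le T$ be a stopping time with $[0,\sigma]\subseteq\Gamma\cap\{Z_->0\}$, such that $U=\Lo(Z^\sigma)$ and $\hR=\Lo(G^\sigma)$ belong to $\Ho$. Then $U$ lies in the $\Ho$-closure of
\[
\KK=\{R-C\,:\,R\in\RR_\sigma\cap\Ho,\ C\in\CC_\sigma\}.
\]
\end{lem}
\begin{proof}
Note that $Z\in\SU$, because $1\in\DP$. The set $\KK$ is convex and contains $\hR$. If the claim is false, there is a continuous linear functional $\varphi$ on $\Ho_\sigma$ with $\sup_\KK\varphi<\varphi(U)$. We shall turn $\varphi$ into an element of $\DP$.

{\em Step 1: representation of $\varphi$.} On martingales, $\varphi(M)=\EE[M,N]_T$ for a BMO martingale $N=N^\sigma$ null at $0$. Let $K$ be the sum of $\langle N\rangle$ and the variations of the drifts of $U$ and $\hR$. Let $\mu$ be the finite measure $\PP\otimes dK$ on the predictable $\sigma$-algebra. The map $b\mapsto b\cdot K$ embeds $L^1(\mu)$ isometrically in $\Ho_\sigma$. So there is a bounded predictable $\theta$ such that
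\begin{equation}\label{phi}
\varphi(M+b\cdot K)=\EE[M,N]_T+\int\theta b\,d\mu
\end{equation}
for all martingales $M\in\Ho_\sigma$ and all $b\in L^1(\mu)$. We call the processes $M+b\cdot K$ {\em dominated}; $U$ and $\hR$ are among them. Note that $\one_\Pi\cdot N=0$ for every predictable $\mu$-null set $\Pi$.

Since $\KK-\CC_\sigma\subseteq\KK$, we have $\varphi\ge0$ on $\CC_\sigma$. Testing with $b\cdot K$ for $b\ge0$ shows that we may take $\theta\ge0$. Next let $\rho$ be a stopping time whose graph lies in $\{\Delta N\ne0\}$. Let $C=\one_{[\rho,T]}\in\CC_\sigma$, with compensator $C^p$. The graph of $\rho$ avoids every predictable $\mu$-null set, so $C$ is dominated. The bracket $[C^p,N]$ is a local martingale of integrable variation, so it has mean zero. Thus
\[
0\le\varphi(C)=\EE[C,N]_T+\EE(\theta\cdot C^p)_T=\EE\big[(\Delta N_\rho+\theta_\rho)\one_{\{\rho\le T\}}\big].
\]
Such stopping times exhaust $\{\Delta N\ne0\}$, and each can be restricted to the event $\{\Delta N_\rho+\theta_\rho<0\}$. It follows that $\Delta N\ge-\theta$.

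Every $Q\in\KK$ has $\EE Q_T\le0$. Hence, for small $\ep>0$, the functional $Q\mapsto\varphi(Q)+\ep\EE Q_T$ still separates $U$ strictly from $\KK$. It satisfies (\ref{phi}) with $\theta+\ep$ in place of $\theta$. After this replacement we may assume that
\[
\theta\ge\ep,\qquad\Delta N>-\theta,\qquad\kappa:=\sup_\KK\varphi<\varphi(U).
\]
Then $L=\theta^{-1}\cdot N$ is a BMO martingale with $\Delta L>-1$.

Let $Q=M+b\cdot K$ be dominated. The drift of $Q+[Q,L]$ is $b\cdot K+\langle M,L\rangle$, where $\langle M,L\rangle$ is the compensator of $[M,L]$. This drift has integrable variation and charges no $\mu$-null set. So it equals $b^Q\cdot K$ for some $b^Q\in L^1(\mu)$, and (\ref{phi}) becomes
\begin{equation}\label{phi2}
\varphi(Q)=\int\theta b^Q\,d\mu.
\end{equation}

{\em Step 2: an upper envelope of drifts.} Let $\RR^*$ be the set of dominated elements of $\RR_\sigma\cap\Ho$. By predictable convexity, the family $\{b^R:R\in\RR^*\}$ is stable under pairwise maxima. Let $a$ be its essential supremum with respect to $\mu$, chosen so that $a\ge b^{\hR}$ everywhere. By (\ref{phi2}) and monotone convergence, $\int\theta a\,d\mu\le\kappa$. Since $\theta\ge\ep$, we have $a\in L^1(\mu)$. Choose $\eta>0$ with
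\begin{equation}\label{eta}
\int\theta(a+\eta)\,d\mu<\varphi(U),
\end{equation}
and put $A=(a+\eta)\cdot K$.

The jumps of $\hR+L+[\hR,L]$ are $(1+\Delta\hR)(1+\Delta L)-1\ge-1$. The jumps of its drift are their predictable projection, so $b^{\hR}\Delta K\ge-1$. As $\eta>0$, this gives $\Delta A>-1$.

We claim that
\begin{equation}\label{super}
R+[R,L]-A\ \text{ is a local supermartingale for every }R\in\RR_\sigma.
\end{equation}
By localization it is enough to check this up to a stopping time $\rho$ with $R^\rho\in\Ho$. Let $\Pi$ be a predictable $\mu$-null set that carries the $\mu$-singular part of the drift of $R^\rho$, and let $\Pi'=[0,\rho]\setminus\Pi$. Then $\one_{\Pi'}\cdot R+(1-\one_{\Pi'})\cdot\hR$ belongs to $\RR^*$. By the definition of $a$, the process $\one_{\Pi'}\cdot(R+[R,L]-A)$ has nonincreasing drift. On the other hand, $\one_\Pi\cdot L=\one_\Pi\cdot A=0$. So $\one_\Pi\cdot(R+[R,L]-A)=\one_\Pi\cdot R$, which is a local supermartingale. This proves (\ref{super}).

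{\em Step 3: the deflator.} Put $W=\Ex(L)/\Ex(A)$. This process is stopped at $\sigma$, starts from $1$, and $W$ and $W_-$ are strictly positive. Since $A$ is predictable and of finite variation, Yor's product formula gives, for every semimartingale $Q$ null at $0$,
\[
W\Ex(Q)=\Ex(\widetilde Q),\qquad\widetilde Q=\frac1{1+\Delta A}\cdot\big(Q+L+[Q,L]-A\big).
\]
The positive predictable processes $(1+\Delta A)^{\pm1}$ are locally bounded. By (\ref{super}), $W\Ex(R)$ is a nonnegative local supermartingale for every $R\in\RR_\sigma$, and so it lies in $\SU$.

In particular, $W((1-\delta)Y+\delta G)^\sigma\in\SU$ for $Y\in\DD$ and $0<\delta<1$. Letting $\delta\to0$ gives $WY^\sigma\in\SU$. Then $WY=WY^\sigma+(W_-\one_{(\sigma,T]})\cdot Y$ is a nonnegative local supermartingale too. Thus $W\in\DP$.

It follows that $WZ\in\SU$. As $(WZ)^\sigma=Z_0\Ex(\widetilde U)$, (S6) shows that $\widetilde U$ is a local supermartingale. Hence $b^U\le a+\eta$ $\mu$-a.e. Together with (\ref{phi2}), this contradicts (\ref{eta}).
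\end{proof}

To get from a closure to an exact factorization we need compactness for increasing processes.

\begin{lem}\label{compact}
Let $\CC^1\supseteq\CC^2\supseteq\cdots$ be nonempty predictably convex sets of adapted nondecreasing c\`adl\`ag processes null at $0$. Suppose that $\sup_{C\in\CC^1}\EE C_T<\infty$. Then there are $C^n\in\CC^n$ that converge in the \'Emery topology.
\end{lem}
\begin{proof}
Let $\Phi(C)=\log\Ex(C)=C^c+\sum_{u\le\cdot}\log(1+\Delta C_u)$, where $C^c$ is the continuous part of $C$. This process is nondecreasing and at most $C$. Put $J(C)=\EE\Phi(C)_T$. The finite numbers $s_n=\sup_{\CC^n}J$ decrease to a limit $s$. Choose $C^n\in\CC^n$ with $J(C^n)\ge s_n-1/n$, and set $\delta_n=s_n-s+1/n$, so that $\delta_n\to0$.

Fix $j,k\ge n$, and let $Q=\Phi(C^j)-\Phi(C^k)$, with drift $A$. Both $J(C^j)$ and $J(C^k)$ are at least $s_n-\delta_n$. The midpoint of $C^j$ and $C^k$ lies in $\CC^n$, so
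\[
\EE\sum_{u\le T}\log\cosh(\Delta Q_u/2)=J\Big(\frac{C^j+C^k}2\Big)-\frac{J(C^j)+J(C^k)}2\le\delta_n.
\]
There is a constant $c>0$ with $\log\cosh(x/2)\ge c\min(x^2,|x|)$ for all $x$. Also $[Q]_T=\sum_u(\Delta Q_u)^2$. Treating separately the jumps of size at most $1$ and the others, we obtain
\[
\EE\big[[Q]_T^{1/2}\big]\le(\delta_n/c)^{1/2}+\delta_n/c.
\]
For any predictable set $\Pi$ we have
\[
\EE(\one_\Pi\cdot A)_T=\EE(\one_\Pi\cdot Q)_T=J(\one_\Pi\cdot C^j+\one_{\Pi^c}\cdot C^k)-J(C^k)\le\delta_n.
\]
The same holds with $j$ and $k$ exchanged, so the Hahn decomposition gives $\EE\Var(A)_T\le2\delta_n$. By (S4), the sequence $\Phi(C^n)$ converges in $\Ho$. By (S1), $C^n=e^{-\Phi(C^n)_-}\cdot e^{\Phi(C^n)}$ converges in the \'Emery topology.
\end{proof}

\begin{prop}\label{local}
Under the assumptions of Lemma \ref{sep}, there is $R\in\RR_\sigma$ such that $R-U$ is nondecreasing.
\end{prop}
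\begin{proof}
Choose $R^k\in\RR_\sigma\cap\Ho$ and $D^k\in\CC_\sigma$ such that $e^k=R^k-D^k-U$ has norm at most $2^{-k}$. Let $\CC^n$ be the set of finite sums $C=\sum_{k\ge n}H^k\cdot D^k$, where the $H^k$ are nonnegative, predictable and add up to $1$. These sets are predictably convex and decrease with $n$. For such a $C$,
\begin{equation}\label{err}
U+C+\sum_kH^k\cdot e^k=\sum_kH^k\cdot R^k\in\RR_\sigma\cap\Ho,\qquad\Big\|\sum_kH^k\cdot e^k\Big\|\le2^{1-n}.
\end{equation}
Elements of $\RR_\sigma\cap\Ho$ are supermartingales null at $0$, so $\EE C_T$ is bounded over $\CC^1$. Lemma \ref{compact} provides $C^n\in\CC^n$ with an \'Emery limit $C^\infty$, which is nondecreasing. Since $\RR_\sigma$ is closed in the \'Emery topology, (\ref{err}) gives $U+C^\infty\in\RR_\sigma$.
\end{proof}

\begin{proof}[Proof ({\bf of Theorem \ref{main}})]
(a) By Lemmas \ref{polar} and \ref{gamma}(b), $XB\in\DPP$ for all $X\in\HB$ and $B\in\VV$.

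For the converse we first normalize. Let $y=\sup_{Y\in\DD}Y_0$ and $\DD'=\{Y/Y_0:Y\in\DD,\ Y\ne0\}$, and let $\HH'$ be the fork-convex hull of $\DD'$. The sets $\DD$ and $\DD'$ have the same $\zeta$ and $\Gamma$. We have $\DP=y^{-1}(\DD')^\times$, hence $\DPP=y(\DD')^{\times\times}$. Forks at time $0$ show that $Y_0\HH'\subseteq\HH$ for each nonzero $Y\in\DD$, so $y\overline{\HH'}\subseteq\HB$. We may therefore assume that $\DD$ is normalized.

Let $Z\in\DPP\subseteq\SU$. If $Z=0$, take $B=0$; so assume $Z_0>0$. Since $c\one_{[\zeta,T]}\in\DP$ for all $c>0$, the process $Z$ vanishes on $[\zeta,T]$.

The set $\Lambda=\Gamma\cap\{Z_->0\}$ is the union of the intervals $[0,\sigma'_m]$, where $\sigma'_m=\tau_m\wedge\inf\{t:Z_t<Z_0/m\}$. By (S4) there are stopping times $\sigma''_m\le\sigma'_m$, with $\PP[\sigma''_m<\sigma'_m]\le2^{-m}$, that satisfy the assumptions of Lemma \ref{sep}. The times $\sigma_m=\max_{k\le m}\sigma''_k$ satisfy them as well, and $\Lambda=\bigcup_m[0,\sigma_m]$ by the Borel--Cantelli Lemma.

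Put $U^m=\Lo(Z^{\sigma_m})$. Proposition \ref{local} gives $R^m\in\RR_{\sigma_m}$ such that $C^m=R^m-U^m$ is nondecreasing. By Lemma \ref{returns}(c) we may replace $R^{m+1}$, inductively, by $R^m+\one_{(\sigma_m,\sigma_{m+1}]}\cdot R^{m+1}$. Then $(R^{m+1})^{\sigma_m}=R^m$, and (S5) yields $V\in\SU$ with $V^{\sigma_m}=\Ex(R^m)$ for all $m$.

We continue $V$ beyond $\sigma_m$ by switching to $G$:
\[
X^m=V^{\sigma_m}+\frac{V_{\sigma_m}}{G_{\sigma_m}}\,(G-G^{\sigma_m}).
\]
This is a nonnegative local supermartingale, so it lies in $\SU$. It vanishes on $[\zeta,T]$, because $G$ does and because $V_{\sigma_m}=0$ on $\{\sigma_m=\zeta\}$ by Lemma \ref{returns}(a). For $k\ge m$,
\[
(X^m)^{\tau_k}=\Ex\big(R^m+\one_{(\sigma_m,\tau_k]}\cdot\Lo(G^{\tau_k})\big).
\]
So Lemma \ref{returns}(a),(c) shows that $X^m\in\HB$.

Now fix $k$ and let $m\to\infty$. We have
\[
(X^m)^{\tau_k}=1+\one_{(0,\sigma_m\wedge\tau_k]}\cdot V+\xi^m\cdot G,\qquad\xi^m=\frac{V_{\sigma_m}}{G_{\sigma_m}}\one_{(\sigma_m,\tau_k]}.
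\]
On $\{\sigma_m<\tau_k\}$ we have $G_{\sigma_m}\ge1/k$, so $0\le\xi^m_t\le k\sup_{u<t}V_u$. The $\xi^m$ converge pointwise, because the $\sigma_m$ increase and $V$ and $G$ have left limits. By (S2) and Lemma \ref{gamma}(c), $X^m$ converges on $\Gamma$ to some $X\in\HB$. Clearly $X=V$ on $\Lambda$.

Finally, $\{Z>0\}=[0,z(Z))\subseteq\Lambda$. On $\{Z>0\}\cap[0,\sigma_m]$ we have $Z=Z_0\Ex(U^m)$ and $X=\Ex(U^m+C^m)>0$. The formula for the stochastic exponential gives, on this set,
\[
\frac ZX=Z_0\exp\big(-(C^m)^c\big)\prod_{u\le\cdot}\frac{1+\Delta U^m_u}{1+\Delta U^m_u+\Delta C^m_u}.
\]
Hence $B=(Z/X)\one_{\{Z>0\}}$ is nonincreasing and right-continuous, with $B_0=Z_0\le1$. Thus $B\in\VV$ and $Z=XB$.

(b) The first claim follows from (a) and Lemma \ref{gamma}(b). It shows that every closed, fork-convex and solid set containing $\DD$ contains $\DPP$. By Lemma \ref{polar}, $\DPP$ is itself such a set.

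(c) Let $Z$ be a limit, uniformly in probability, of products $X^nB^n$ with $X^n\in\HH$ and $B^n\in\VV$. A subsequence converges uniformly a.s. So $Z\in\DPP$, and $Z_-=0$ outside $\Gamma$ by Lemma \ref{gamma}(a).

Conversely, let $Z=XB\in\DPP$ have $Z_-=0$ outside $\Gamma$, and let $X^n\in\HH$ converge to $X$ on $\Gamma$. For each $m$,
\[
X^nB\one_{[0,\rho_m)}=(X^n)^{\tau_m}B\one_{[0,\rho_m)}\longrightarrow Z\one_{[0,\rho_m)}
\]
in the \'Emery topology, and $B\one_{[0,\rho_m)}\in\VV$. It remains to show that
\[
Z-Z\one_{[0,\rho_m)}=Z_{\tau_m}\one_{[\rho_m,T]}+\one_{(\tau_m,T]}\cdot Z
\]
tends to $0$.

On the event that $\rho_m\le T$ for all $m$, we have $\rho_m\uparrow\zeta\le T$. Either $\rho_m=\zeta$ eventually, and then $Z_{\rho_m}=0$ eventually. Or $\rho_m<\zeta$ for all $m$; then $G_{\zeta-}=0$, so $\zeta\notin\Gamma$ and $Z_{\rho_m}\to Z_{\zeta-}=0$. Hence the total variation of the first term tends to $0$ a.s. The same dichotomy shows that the second term, $Z-Z^{\tau_m}$, tends to $0$ pointwise. It converges in the \'Emery topology by (S2), so its limit is $0$.
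\end{proof}

From now on $\DD$ is an arbitrary nonempty subset of $\PO$, and $\zeta$ is given by Definition \ref{life2}. The next lemma identifies $\zeta$ in terms of the polar. It is a version, up to a random time, of the existence theorems for deflators in \cite{Ka13a}, \cite{Ba20} and \cite{HLN20}. The dynamic programming step follows \cite{Kr96} and \cite{Z02}. We use one result from \cite[Lemma 2.3]{BS99}: if a convex subset of $L^0_+$ is bounded in probability, then there is $g>0$ with $\EE[gf]\le1$ for all of its elements $f$.

\begin{lem}\label{zeta}
We have $\zeta=\esssup\{z(WX):W\in\DP,\ X\in\DD\}$, and $\Omega^a_T\cap\Omega^b_T=\{\zeta=\infty\}$. There is $\hW\in\DP$ that vanishes on $[\zeta,T]$ and is a.s.\ bounded away from zero on compact subsets of $[0,\zeta)$. If $\zeta$ is not a.s.\ zero, it is also the lifetime of $\hW\DD\subseteq\SU$.
\end{lem}
\begin{proof}
Denote the essential supremum by $\zeta^*$. Write $\zeta^*=\sup_kz(W^kX^k)$ with $W^k\in\DP$ and $X^k\in\DD$; in particular $\zeta^*$ is a stopping time. We prove that, a.s.,
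\begin{equation}\label{sandwich}
\{t<\zeta^*\}\subseteq\Omega^a_t\cap\Omega^b_t\subseteq\{t\le\zeta^*\},\qquad\Omega^a_T\cap\Omega^b_T\subseteq\{\zeta^*=\infty\}.
\end{equation}
These inclusions imply the first two claims.

On $\{W^k_tX^k_t>0\}$, the product $W^kX^k$ is bounded away from zero on $[0,t]$. Both factors have bounded paths, so each of them is bounded away from zero there too. Also $\EE[W^k_tX_t]\le1$ for all $X\in\GG$, by Lemma \ref{polar}, so $\{W^k_t>0\}\subseteq\Omega^b_t$. This gives the first inclusion.

For the other two, fix $t>0$, $\hX\in\DD$ and $c>0$, and let $\rho=\inf\{u:\hX_u<c\}$. Countably many events of the form $\{t<\rho\}$ cover $\Omega^a_t$, so it is enough to work on $\Omega^b_t\cap\{t<\rho\}$. Choose an $\FF_t$-measurable $g\ge0$ with $\{g>0\}=\Omega^b_t$ and $\EE[gX_t]\le1$ for all $X\in\GG$. Put
\[
v_s=\esssup_{X\in\GG}\EE\big[gX_t/X_s\,\big|\,\FF_s\big]\in[0,\infty],\qquad0\le s\le t.
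\]
The family on the right is directed upwards. To see this, fork $(X+X')/2$ into $X$ and $X'$ at time $s$, with $h$ the indicator of a suitable event. So $v_s$ is an increasing limit along some sequence $(\widetilde X^n)$ in $\GG$.

Given $X\in\GG$, let $Y^n\in\GG$ be the fork that follows $X$ before $s$ and switches entirely to $\widetilde X^n$ at $s$. With $0\cdot\infty=0$, we have $X_sv_s=\lim_n\EE[gY^n_t|\FF_s]$, and the limit is increasing. Since $Y^n_r=X_r$ for $r<s$, we conclude that
\begin{equation}\label{dp}
\EE[X_sv_s]\le1,\qquad\EE[X_sv_s|\FF_r]\le X_rv_r\ \text{ on }\{X_r>0\},\quad r<s.
\end{equation}

For $X\in\DD$ and $0<\ep\le1$, the process $X^\ep=(1-\ep)X+\ep\hX\in\GG$ is positive on $[0,\rho)$. By (\ref{dp}), $(X^\ep_sv_s\one_{\{s<\rho\}})_{s\le t}$ is a supermartingale with expectation at most $1$. Its regularization, obtained by taking right limits along the rationals on $[0,t)$ and keeping the value at $t$, is a c\`adl\`ag supermartingale.

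Let $S$ be this regularization for $\ep=1$, so that $S_t=\hX_tg\one_{\{t<\rho\}}$. Define $W=(S/\hX)\one_{[0,\rho)}$ on $[0,t]$. If $t<T$, redefine $W$ to be $0$ on $[t,T]$. Then $W\in\PO$, because $\hX\ge c$ on $[0,\rho)$. By right-continuity of $X^\ep/\hX$ on $[0,\rho)$, the product $X^\ep W$ is the regularization above, killed at $t$ if $t<T$. Hence $X^\ep W\in\SU$, and letting $\ep\to0$ gives $W\in\DP$.

On $\Omega^b_t\cap\{t<\rho\}$ we have $S_t>0$, so $S>0$ on $[0,t]$. On this event, therefore, $z(W\hX)\ge t$, and $z(W\hX)=\infty$ if $t=T$. This proves (\ref{sandwich}).

Finally, choose $c_k>0$ with $\sum_kc_k\le1$ and $\PP[c_k\sup_uW^k_u>2^{-k}]\le2^{-k}$. The series $\sum_kc_kW^k$ converges uniformly a.s., and its sum lies in $\DP$ by monotone convergence. Put $\hW=\one_{[0,\zeta)}\sum_kc_kW^k$. The lower bounds on the $W^k$ noted above show that $\hW$ is bounded away from zero on compact subsets of $[0,\zeta)$. The last claim follows from $z(W^kX^k)\le z(\hW X^k)\le\zeta$.
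\end{proof}

\begin{proof}[Proof ({\bf of Theorem \ref{general}})]
Suppose that (i) and (ii) hold, and let $W\in\DP$. By Lemma \ref{zeta}, $W\one_{[\zeta,T]}\in\DD^\perp$, so (i) gives $WZ=0$ on $[\zeta,T]$. Hence $WZ$ is the pointwise limit of the processes $WX^nB\one_{[0,\zeta)}\in\SU$, and so $WZ\in\SU$. Thus $Z\in\DPP$.

Conversely, let $Z\in\DPP$. If $W\in\DD^\perp$, then $cW\in\DP$ for all $c>0$, which forces $WZ=0$. This is (i).

If $\zeta=0$ a.s., (ii) is empty. Otherwise Theorem \ref{main} applies to $\hW\DD$, whose lifetime is $\zeta$. For $V\in(\hW\DD)^\times$ we have $V\hW\in\DP$, so $V\hW Z\in\SU$. This says that $\hW Z\in(\hW\DD)^{\times\times}$. Since $\{\hW>0\}=[0,\zeta)$, the fork of $\hW X^1,\hW X^2,\hW X^3$ is $\hW$ times the fork of $X^1,X^2,X^3$. So $\hW\GG$ is fork-convex, and it contains the fork-convex hull of $\hW\DD$.

By Theorem \ref{main}(a) and Lemma \ref{gamma}(b), $\hW Z=YB$, where $B\in\VV$ and $Y$ is the a.s.\ limit of a sequence $\hW X^n$ with $X^n\in\GG$, uniformly on compact subsets of $[0,\zeta)$. Dividing by $\hW$ gives (ii) and the last statement.
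\end{proof}

\begin{proof}[Proof ({\bf of Corollary \ref{viable}})]
Assume (a). Then $\one_{[\zeta,T]}\in\DD^\perp$, so every $Z\in\DPP$ vanishes on $[\zeta,T]$. Moreover $\hW Z\in\SU$, and $\hW>0$ on $[0,\zeta)$. As $\GG\subseteq\DPP$, (b) and (c) follow from the minimum principle and the bound $\EE[\hW_tZ_t]\le1$.

Assume (b), and let $X\in\DD$. For $q\in\TT$, the event $\{X_q>0\}$ is contained in $\Omega^a_r\cap\Omega^b_r$ for all $r\in\TT$ with $r\le q$. So on this event $\zeta\ge q$, and $\zeta=\infty$ if $q=T$. Right-continuity of $X$ gives (a).

If (a) fails, there are $X\in\DD$ and $t>0$ with $\PP[X_t>0,\ \zeta\le t]>0$. The process $Z=X\one_{\{\zeta\le t\}}\one_{[t,T]}$ is nonzero and starts from $0$. By Lemma \ref{zeta}, $WZ=0$ for all $W\in\DP$, so $Z\in\DPP$. Thus (c) fails.

Finally, assume (a)--(c), and let $\DD'$ be closed, fork-convex and solid, with $\DD\subseteq\DD'$. The set $\DD''=\DD'\cap\DPP$ has the same properties, and it is also convex. Indeed, by (c) its nonzero elements have positive initial values. So a convex combination of two of them is a fork at time $0$, started from the one with the larger initial value, times a constant in $[0,1]$. Combinations with $0$ are covered by solidity. Hence $\GG\subseteq\DD''$. All elements of $\DPP$ vanish on $[\zeta,T]$, so the convergence in Theorem \ref{general}(ii) holds on all of $[0,T]$. Therefore $\DPP\subseteq\DD''\subseteq\DD'$, and Lemma \ref{polar} completes the proof.
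\end{proof}

\section{AN APPLICATION TO MATHEMATICAL FINANCE}

Let $\XX$ be a nonempty fork-convex set of semimartingales with $X_0=1$ and $\inf_tX_t>0$. We think of its elements as the wealth processes available from unit capital. For example, take any family of semimartingale prices, possibly uncountable and with jumps. The strictly positive wealth processes that trade in finitely many assets form such a set, and this remains true if the proportions invested are confined to a convex set.

The elements of $\XX^\times$ are the {\bf supermartingale deflators}. The market has {\bf no arbitrage of the first kind} if $\{X_T:X\in\XX\}$ is bounded in probability. In a product $XB$ with $B\in\VV$, the factor $B$ records the fraction of wealth that has not been consumed. So the following is a multiplicative optional decomposition in the sense of \cite{FK97}.

\begin{thm}\label{market}
Suppose that $\XX$ has no arbitrage of the first kind, and let $\overline\XX$ be its \'Emery closure. For $Z\in\PO$ the following are equivalent.
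\begin{description}
\item{(a)} $ZW\in\SU$ for every supermartingale deflator $W$.
\item{(b)} $Z=XB$ for some $X\in\overline\XX$ and $B\in\VV$.
\end{description}
\end{thm}
\begin{proof}
By Lemma \ref{polar}, (b) implies (a). For the converse, note that $\XX$ is convex, by forks at time $0$. So $\GG=\XX$ and $\Omega^a_T\cap\Omega^b_T=\Omega$. By Lemma \ref{zeta}, $\zeta=\infty$ and $\inf_t\hW_t>0$.

The process $\hW=(\hW X)/X$, with any $X\in\XX$, is a semimartingale, and so is $1/\hW$. By (S1), multiplication by $\hW$ is a homeomorphism for the \'Emery topology. The set $\hW\XX\subseteq\SU$ is fork-convex and far-reaching. If (a) holds, then $\hW Z$ lies in its bipolar, as in the proof of Theorem \ref{general}. Apply Theorem \ref{main}(a) and divide by $\hW$.
\end{proof}

Call $Z\in\XX^{\times\times}$ {\bf maximal} if a factorization $Z=XB$ with $X\in\XX^{\times\times}$ and $B\in\VV$ forces $X=Z$. By Theorem \ref{market}, every maximal element belongs to $\overline\XX$. Thus the \'Emery approximation obtained in \cite{Ka13b} for num\'eraire portfolios and utility maximizers holds for all maximal elements.

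Our last result concerns the dual side. Consider the market of \cite[Section 4]{Z02}, with finitely many assets and at least one equivalent local martingale measure. Let $\YY^e$ be the set of density processes of these measures. Let $\YY$ be the dual domain of \cite{KS99}, that is, the polar of the set of nonnegative self-financing wealth processes with initial capital at most $1$. By \cite[Theorem 4 and its proof]{Z02}, $\YY^e$ is fork-convex and far-reaching, and $\YY=(\YY^e)^{\times\times}$. That theorem approximates the elements of $\YY$ in the Fatou sense by elements of the solid hull of $\YY^e$. We can now say more.

\begin{cor}
A process $Y$ belongs to $\YY$ if and only if $Y=DB$, where $B\in\VV$ and $D$ is an \'Emery limit of a sequence $(D^n)$ in $\YY^e$. In that case $D^nB\to Y$ in the \'Emery topology.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}(a) to $\DD=\HH=\YY^e$, for which $\Gamma=\Omega\times[0,T]$. The last claim follows from (S1).
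\end{proof}

\end{document}
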